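\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\setenumerate{label={\normalfont(\roman*)},itemsep=0em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathscr F}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}

\title{The optimal gap for global $W^{1,q}$-regularity in convex obstacle problems with $(p,q)$-growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider relaxed minimisers of vectorial convex integrals with natural $(p,q)$-growth on Lipschitz domains, with or without an obstacle. For integrands that are $\alpha$-H\"older continuous in $x$ we prove global $W^{1,q}$-regularity when $1<p\le q\le\frac{(n+\alpha)p}{n}$, the limiting exponent included. We show that it fails beyond this exponent for every $n$, $p$ and $\alpha$. For autonomous integrands we prove it when $1<p\le q<\frac{np}{n-1}$, for Lipschitz obstacles and boundary values in $W^{1,q}(\p\Omega)$, and show that this threshold cannot be raised. If the boundary and the data are $C^{1,\beta}$, the autonomous range extends strictly past $\frac{np}{n-1}$.
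\end{abstract}

\section{Introduction and results}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain. This paper concerns the problem
\begin{equation}\label{P}
\min_{u\in K}\F(u),\qquad \F(u)=\int_\Omega F(x,Du)\dd x,\tag{P}
\end{equation}
where
\[
K=\{u\in g+W^{1,p}_0(\Omega,\R^N):u\ge\psi\text{ a.e. in }\Omega\},\qquad K^*=K\cap W^{1,q}(\Omega,\R^N).
\]
Here $N\ge1$, inequalities and maxima of vectors are taken componentwise, and $g\ge\psi$ on $\p\Omega$. The problem without obstacle is allowed throughout. In that case all conditions and terms involving $\psi$ are to be deleted. Our aim is to find the range of exponents for which the solution lies in $W^{1,q}(\Omega)$.

Let $1<p\le q<\infty$ and $\alpha\in(0,1]$. The integrand is $C^1$ in $z$ and, for all $x,y\in\Omega$ and $z\in\R^{N\times n}$,
\begin{gather}
z\mapsto F(x,z)-\lambda(\mu^2+|z|^2)^{p/2}\text{ is convex},\tag{H1}\label{H1}\\
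|F(x,z)|\le\Lambda(1+|z|^q),\tag{H2}\label{H2}\\
|F(x,z)-F(y,z)|\le\Lambda_1|x-y|^\alpha(1+|z|^q),\tag{H3}\label{H3}
\end{gather}
with $\lambda,\Lambda>0$ and $\mu,\Lambda_1\ge0$. The autonomous case $F\equiv F(z)$ corresponds to $\Lambda_1=0$.

We regard $g$ and $\psi$ as compactly supported maps on $\R^n$. With $\Sigma_t=\{x\in\R^n:\operatorname{dist}(x,\p\Omega)\le t\}$, we assume
\begin{gather}
g\in W^{1,q}\quad\text{and}\quad\sup_{0<t\le1}t^{-\alpha}\int_{\Sigma_t}|Dg|^q\dd x<\infty,\tag{D1}\label{D1}\\
\psi=\psi^1+\psi^2\quad\text{with }\psi^1\in W^{1+\alpha,q},\ \psi^2\in W^{1,\infty}.\tag{D2}\label{D2}
\end{gather}
Condition \eqref{D1} holds if $g\in W^{1+\alpha,q}$, by Lemma \ref{lem:strip}. It also holds with $\alpha=1$ for a suitable extension of any boundary datum in $W^{1,q}(\p\Omega)$: extend constantly along the vertical lines of each chart and use a partition of unity.

\begin{definition}
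A \emph{pointwise minimiser} of \eqref{P} minimises $\F$ over $K$. A \emph{relaxed minimiser} minimises over $K$ the functional
\[
\overline\F(v)=\inf\Big\{\liminf_{j\to\infty}\F(v_j):v_j\in K^*,\ v_j\rightharpoonup v\text{ in }W^{1,p}(\Omega)\Big\}.
\]
\end{definition}

Regularity theory under $(p,q)$-growth goes back to Marcellini \cite{M89,M91}; see \cite{DM25} for a recent survey. For autonomous integrands satisfying only \eqref{H1} and \eqref{H2}, the widest range for $W^{1,q}_{\rm loc}$-regularity that we know of is $q<\frac{np}{n-1}$, due to Carozza, Kristensen and Passarelli di Napoli \cite{CKP}. Sch\"affner \cite{S21} reaches $q<p(1+\frac2{n-1})$ for $n\ge3$ under an additional upper bound on $\p_z^2F$.

For non-autonomous integrands the corresponding range is $q<\frac{(n+\alpha)p}{n}$, found by Esposito, Leonetti and Mingione \cite{ELM}. The case of equality is recorded as open, even in the interior, in \cite{K21,IK}. It is known under additional structure, for example for double phase functionals \cite{BCM}. A related limit case for radial integrands with Sobolev-type coefficients is treated in \cite{EMMP}. The counterexamples in \cite{ELM,BDS} rest on the Lavrentiev phenomenon and require $q>p+\alpha\max\{1,\frac{p-1}{n-1}\}$. This meets the positive range only when $p=n$.

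Local results for obstacle problems were proved by De Filippis \cite{DF} with $\psi\in W^{1+\alpha,q}$. Merely Lipschitz obstacles were recently treated in the scalar, local, $p$-growth setting \cite{GGT}. The global theory is due to Koch \cite{K20,K21}, and \cite{K21} is the work closest to ours. Its main theorem assumes that $F$ is $C^2$ in $z$ and $\psi\in W^{2,\infty}$, and gives $u\in W^{1,q}(\Omega)$ for the relaxed minimiser in two cases:
\begin{align*}
&2<p\le q<\tfrac{(n+\alpha)p}{n},&&g\in W^{1+\alpha,q};\\
&2\le p\le q<\min\big\{\tfrac{np}{n-1},\,p+1\big\},&&g\in W^{2,q},\quad F\equiv F(z).
\end{align*}
Irving and Koch \cite{IK} treat Neumann problems and higher differentiability for the same gaps, with $p>1$ allowed in the first case.\footnote{One corollary in the arXiv version of \cite{IK} prints the autonomous range with a maximum. It is attributed to the method of \cite{K21}, and a later remark there uses the minimum, so we read it as the minimum.}

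Our main result contains both cases. Write $V(z)=(\mu^2+|z|^2)^{\frac{p-2}4}z$.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a bounded Lipschitz domain, $1<p\le q$ and $\alpha\in(0,1]$. Assume \eqref{H1}--\eqref{H3}, \eqref{D1}, \eqref{D2} and one of the following:
\begin{enumerate}
\item $q\le\frac{(n+\alpha)p}{n}$;
\item $F\equiv F(z)$ and $(n-1)\big(1-\frac pq\big)<\alpha$.
\end{enumerate}
Then the relaxed minimiser $u$ of \eqref{P} satisfies
\[
1_\Omega V(Du)\in B^{\alpha/2,2}_\infty(\R^n),\qquad Du\in L^{\frac{np}{n-\alpha},\infty}(\Omega).
\]
In particular, $u\in W^{1,q}(\Omega)$ in case {\rm(i)}, and for autonomous $F$ whenever $q<\frac{np}{n-\alpha}$.
\end{theorem}

Thus the limiting exponent is admissible, the restrictions $p\ge2$ and $q<p+1$ disappear, and one derivative of the obstacle suffices. For $\alpha=1$, condition (ii) reads $q<\frac{(n-1)p}{n-2}$ if $n\geq3$, and it allows every $q$ if $n=2$. Both thresholds for $W^{1,q}$-regularity are optimal.

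\begin{theorem}\label{thm:sharp}
Let $n\ge2$, $p>1$ and $\alpha\in(0,1]$.
\begin{enumerate}
\item Let $q>\frac{(n+\alpha)p}{n}$. On the unit ball, with $N=2n$, there are an integrand satisfying \eqref{H1}--\eqref{H3} and an affine boundary datum such that, for $\psi=0$, the relaxed and pointwise minimisers coincide and do not belong to $W^{1,q}_{\rm loc}$.
\item Let $q>\frac{np}{n-\alpha}$, or let $q=\frac{np}{n-\alpha}$ and $\alpha<1$. On a cube, with $N=n+1$, there are an autonomous integrand satisfying \eqref{H1}, \eqref{H2} and a datum satisfying \eqref{D1} such that the relaxed minimiser of the problem without obstacle does not belong to $W^{1,q}(\Omega)$.
\end{enumerate}
\end{theorem}

Under the hypotheses above, these two theorems decide $W^{1,q}$-regularity for all exponents but one. We do not know what happens for autonomous $F$ when $\alpha=1$ and $q=\frac{np}{n-1}$; there we obtain only $Du\in L^{q,\infty}$. For smoother boundaries and data we reach this exponent and pass it, which also exceeds the interior range of \cite{CKP}.

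\begin{theorem}\label{thm:smooth}
Let $p>1$ and $\beta\in(0,1)$. There is $\nu=\nu(n,p,\beta)\in(0,\frac12)$ with the following property. Suppose that $\p\Omega$, $g$ and $\psi$ are of class $C^{1,\beta}$, and that $F\equiv F(z)$ satisfies \eqref{H1} and \eqref{H2} with
\[
p\le q<p\Big(1+\frac1{n-1-\nu}\Big).
\]
Then the relaxed minimiser of \eqref{P} belongs to $W^{1,q}(\Omega)$.
\end{theorem}

Our value of $\nu$ is explicit but small, and we do not claim that it is optimal.

The proofs use Savar\'e's localised translations \cite{Sav}, as do those in \cite{K20,K21}. We also borrow the duality bound for the stress from \cite{CKP}, and the idea of adapting cut-off functions to good slices from \cite{FM,BS,S21}. Three further steps give the improvements. First, in place of the penalisation in \cite{K21}, we lift the translated minimiser above the obstacle and join it to $g$ across a thin boundary layer. Secondly, at the limiting exponent we apply a scale-invariant interpolation inequality only where the gradient is large. That part carries little energy and can be absorbed. Thirdly, for Theorem \ref{thm:smooth} we combine a normal translation with two opposite, almost tangential ones on an intermediate scale.

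Pointwise and relaxed minimisers may differ because of the Lavrentiev phenomenon. Following \cite{ELP,K21}, we exclude it by the condition
\begin{equation}\label{H4}
\begin{gathered}
\text{there is $t_0>0$ such that for $x\in\Omega$ and $t<t_0$ some $\hat y\in\overline{B_t(x)\cap\Omega}$ satisfies}\\
F(\hat y,z)\le F(y,z)\quad\text{for all }y\in B_t(x)\cap\Omega\text{ and all }z.
\end{gathered}\tag{H4}
\end{equation}
Results of the next type without an obstacle can be found in \cite{K22,KRS}.

\begin{proposition}\label{prop:pointwise}
Assume \eqref{H1}--\eqref{H3} and $g,\psi\in W^{1,q}$. Suppose either that $F\equiv F(z)$, with $q\le\frac{np}{n-p}$ if $p<n$, or that \eqref{H4} holds and $q\le\frac{(n+\alpha)p}{n}$. Then the relaxed minimiser is the unique pointwise minimiser.
\end{proposition}

Hence the $W^{1,q}$-statements of Theorems \ref{thm:main} and \ref{thm:smooth} hold for pointwise minimisers. For this we assume \eqref{H4} in the non-autonomous case and, if necessary, decrease $\nu$.

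Section \ref{sec:prelim} contains the preliminary material, and Section \ref{sec:apriori} the a priori estimates. The positive results are deduced in Section \ref{sec:proofs}. The examples for Theorem \ref{thm:sharp} are constructed in Section \ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $w_h(x)=w(x+h)$, $\one=(1,\dots,1)$, $q'=\frac q{q-1}$, and $\|\cdot\|_a$ for the $L^a$-norm. The indicator function of $A$ is $1_A$, and $Q_r(x)=x+(-r,r)^n$, $Q_r=Q_r(0)$. The constants $c$, $C$ and those implicit in $\lesssim$ may depend on $\Omega$, the exponents, the structural constants and the data. They never depend on the regularisation parameter $\e$ or on the size of a translation.

After adding a constant to $F$ we may assume $F(x,z)\ge c|z|^p$. We have $|\p_zF|\lesssim1+|z|^{q-1}$ and $1+|V(z)|^2\sim1+|z|^p$. The standard equivalence $|V(z)-V(w)|^2\sim(\mu^2+|z|^2+|w|^2)^{\frac{p-2}2}|z-w|^2$ and \eqref{H1} give (see \cite{CKP})
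\begin{gather}
F(x,z)-F(x,w)-\p_zF(x,w)\cdot(z-w)\ge c|V(z)-V(w)|^2,\label{convex}\\
|z-w|\lesssim|V(z)-V(w)|^{\varsigma}\big(1+|V(z)|+|V(w)|\big)^{\frac2p-\varsigma},\qquad\varsigma=\min\{1,\tfrac2p\}.\label{Vinv}
\end{gather}

\subsection{Function spaces}
The space $B^{\alpha/2,2}_\infty(\R^n)$ consists of those $f\in L^2(\R^n)$ for which
\[
[f]_\alpha=\sup_{h\ne0}|h|^{-\alpha/2}\|f_h-f\|_2
\]
is finite. We also use the translation-invariant mixed norms
\[
\|w\|_{a,b}=\sup_{|\omega|=1}\Big(\int_\R\|w\|^a_{L^b(\{x\cdot\omega=s\})}\dd s\Big)^{1/a}.
\]
If $a\le b$ and $w$ is supported in a fixed ball, then $\|w\|_{a,b}\lesssim\|w\|_b$. The following embeddings are of a standard type.

\begin{lemma}\label{lem:embed}
Let $f\in B^{\alpha/2,2}_\infty(\R^n)$.
\begin{enumerate}
\item $|\{|f|>t\}|\lesssim([f]_\alpha/t)^{\frac{2n}{n-\alpha}}$ for all $t>0$.
\item $\int|f|^{\frac{2(n+\alpha)}n}\dd x\lesssim[f]_\alpha^2\,\|f\|_2^{2\alpha/n}$.
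\item If $m\ge2$ and $\kappa=\frac\alpha2-(n-1)(\frac12-\frac1m)>0$, then
\[
\|f\|_{2,m}\lesssim\|f\|_2+[f]_\alpha,\qquad\|f_h-f\|_{2,m}\lesssim|h|^\kappa[f]_\alpha.
\]
\item Let $\alpha=1$ and $0<\nu<\frac12$. If $\int_{B_s(x)}|f|^2\le As^{1+\nu}$ for all $x$ and all $s\le s_0$, then $|\{|f|>t\}|\le Ct^{-2-\frac2{n-1-\nu}}$ for $t\ge1$. Here $C$ depends only on $n,\nu,A,s_0$ and bounds for $\|f\|_2$ and $[f]_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi_s$ be a standard mollifier supported in $B_s$. Then $\|f-f*\varphi_s\|_2\le s^{\alpha/2}[f]_\alpha$, and hence
\begin{equation}\label{cheb}
|\{|f|>t\}|\le4t^{-2}s^\alpha[f]_\alpha^2\qquad\text{whenever }\|f*\varphi_s\|_\infty\le t/2.
\end{equation}
Put
\[
f^s=f*\varphi_s-f*\varphi_{2s}=(f-f*\varphi_{2s})*\varphi_s-(f-f*\varphi_s)*\varphi_{2s}.
\]
Young's inequality gives $\|f^s\|_\infty\lesssim s^{(\alpha-n)/2}[f]_\alpha$. Summing over the scales $2^js$, $j\ge0$, gives the same bound for $f*\varphi_s$. Now (i) follows from \eqref{cheb}. In (iv) we have $\|f*\varphi_s\|_\infty\lesssim A^{1/2}s^{(1+\nu-n)/2}$, and \eqref{cheb} gives the claim for large $t$. For the remaining $t\geq1$ use Chebyshev's inequality.

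For (ii), bound the distribution function by $t^{-2}\|f\|_2^2$ for $t<T$ and by (i) for $t\ge T$. This gives
\[
\int|f|^{\frac{2(n+\alpha)}n}\lesssim T^{\frac{2\alpha}n}\Big(\|f\|_2^2+[f]_\alpha^{\frac{2n}{n-\alpha}}T^{-\frac{2\alpha}{n-\alpha}}\Big).
\]
Choose $T$ so that the two terms are equal.

For (iii), Young's inequality within the hyperplanes and then across them gives $\|w*\varphi_s\|_{2,m}\lesssim s^{\kappa-\alpha/2}\|w\|_2$. Thus $\|f^s\|_{2,m}\lesssim s^\kappa[f]_\alpha$. Since $f=f*\varphi_s+\sum_{j\ge1}f^{2^{-j}s}$,
\[
\|f\|_{2,m}\lesssim s^{\kappa-\alpha/2}\|f\|_2+s^\kappa[f]_\alpha.
\]
Apply this to $f$ with $s=1$, and to $f_h-f$ with $s=|h|$.
\end{proof}

\subsection{Lipschitz domains and the data}\label{sec:cubes}
Fix a finite cover of $\overline\Omega$ by cubes $Q_{r/2}$. Each has its own $r\le\frac14$ and its own Cartesian coordinates $y=(y',y_n)$, in which
\[
\Omega\cap Q_{4r}=\{y\in Q_{4r}:d(y)>0\},\qquad d(y)=\gamma(y')-y_n,
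\]
for a Lipschitz function $\gamma\colon\R^{n-1}\to\R$. For interior cubes we take $\gamma\equiv5r$. If $\p\Omega$ is $C^{1,\beta}$, we take $\gamma\in C^{1,\beta}$. On the cone $\mathcal C=\{h:h_n\ge2(1+\operatorname{Lip}\gamma)|h'|\}$ we have
\begin{equation}\label{cone}
d(y+h)\le d(y)-|h|/3\qquad(h\in\mathcal C).
\end{equation}

\begin{lemma}\label{lem:strip}
If $w\in W^{1+\alpha,q}(\R^n)$, then $\int_{\Sigma_t}|Dw|^q\dd x\lesssim t^\alpha$ for $0<t\le1$.
\end{lemma}

\begin{proof}
It suffices to estimate $a(t)=\|Dw\|_{L^q(\{|d|<t\})}$ for each cube. Up to a null set, $\{|d|<2t\}$ is the disjoint union of the translates of $\{|d|<t\}$ by $\pm te_n$. Since $\|Dw_h-Dw\|_q\lesssim|h|^\alpha$, we get $a(t)\le2^{-1/q}a(2t)+Ct^\alpha$. Therefore
\[
t^{-\alpha/q}a(t)\le(2t)^{-\alpha/q}a(2t)+Ct^{\alpha/q'},
\]
and we sum over dyadic scales.
\end{proof}

So $\psi$ also satisfies the bound in \eqref{D1}. Replacing $g$ by $\max\{g,\psi\}$ changes neither $K$ nor the validity of \eqref{D1}. Except in Section \ref{sec:smooth}, we therefore assume that $g\ge\psi$ on $\R^n$. For $v\in K$ we write $\bar v$ for the extension of $v$ by $g$ to $\R^n$.

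\subsection{Relaxed minimisers and the Lavrentiev gap}
As in \cite{M89,K21}, we regularise the integrand. For $\e\in(0,1]$ let $F_\e=F+\e|z|^q$, and let $u_\e$ minimise $\F_\e=\int_\Omega F_\e(x,D\,\cdot\,)\dd x$ over $K^*$. Define
\[
\sigma_\e=\p_zF_\e(\cdot,Du_\e),\qquad E_\e=F_\e(\cdot,Du_\e),\qquad f_\e=V(Du_\e)
\]
in $\Omega$, and extend all three by zero. Then $\sigma_\e\in L^{q'}$ and
\begin{equation}\label{VI}
\int_\Omega\sigma_\e\cdot(Dv-Du_\e)\dd x\ge0\qquad\text{for all }v\in K^*.
\end{equation}
Inequality \eqref{convex} also holds for $F_\e$. For almost every $y\in\Omega$ and every $z$ it gives
\begin{align}
\sigma_\e\cdot(z-Du_\e)&\le F_\e(y,z)-E_\e-c|V(z)-f_\e|^2,\label{pt1}\\
\sigma_\e\cdot(z-Du_\e)&\le C(1+|z|^q)-E_\e-c|f_\e|^2.\label{pt2}
\end{align}
Put $I=\inf_{K^*}\F$.

\begin{lemma}\label{lem:conv}
There is a unique relaxed minimiser $u$, and $\F(u)\le I$. Every sequence $v_j\in K^*$ with $\F(v_j)\to I$ satisfies $v_j\to u$ in $W^{1,p}(\Omega)$ and $V(Dv_j)\to V(Du)$ in $L^2(\Omega)$. This applies to $u_\e$ as $\e\to0$. Moreover,
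\begin{equation}\label{basic}
\|E_\e\|_1+\|f_\e\|_2+\|\sigma_\e\|_{q'}\lesssim1.
\end{equation}
\end{lemma}

\begin{proof}
Applying \eqref{convex} at the midpoint of $Dv_j$ and $Dv_k$ gives
\[
\|V(Dv_j)-V(Dv_k)\|_2^2\lesssim\F(v_j)+\F(v_k)-2I.
\]
By \eqref{Vinv}, $(v_j)$ is Cauchy in $W^{1,p}$. Interlacing two sequences shows that the limit $u\in K$ does not depend on the sequence. Clearly $\overline\F(u)=I=\min\overline\F$, and $\F(u)\le I$ by Fatou's lemma. If $\overline\F(v)=I$, then Rellich's theorem and a diagonal argument give a minimising sequence converging to $v$ in $L^p$. Hence $v=u$. Since $\F(u_\e)\le\F_\e(v)\to\F(v)$ for each $v\in K^*$, we have $\F(u_\e)\to I$.

Comparison with $g$ bounds the first two terms in \eqref{basic}. For the third, which is the estimate of \cite{CKP}, take $z=Dg+\delta|\sigma_\e|^{q'-2}\sigma_\e$ in \eqref{pt2}. Integrate and use \eqref{VI} with $v=g$ to get
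\[
\delta\|\sigma_\e\|_{q'}^{q'}\le C+C\delta^q\|\sigma_\e\|_{q'}^{q'}.
\]
Now choose $\delta$ small.
\end{proof}

\begin{lemma}\label{lem:nogap}
Under the assumptions of Proposition \ref{prop:pointwise}, $I\le\F(v)$ for all $v\in K$.
\end{lemma}

\begin{proof}
Let $\F(v)<\infty$. By Sobolev embedding, $\bar v\in L^q$. Choose a partition of unity $(\phi_j)$ near $\overline\Omega$, subordinate to the cubes $Q_r$. In the $j$-th cube let $A_tw(y)=\int w(y+th)\,\omega(h)\dd h$, where $\omega$ is a smooth probability density supported in $\mathcal C\cap\{\frac12<|h|<1\}$. For small $t$, set on $\Omega\cap Q_r$
\[
\chi=\min\{1,6d/t\},\qquad U^j=(1-\chi)g+\chi(A_t\bar v+\psi-A_t\psi).
\]
Then $U^j\ge\psi$ and $\sum\phi_jU^j\in K^*$. Also $U^j\to v$ in $L^q$ as $t\to0$. On $\{\chi<1\}$ we have $A_t\bar v=A_tg$ by \eqref{cone}, so
\[
\int_{\{\chi<1\}}1+|DU^j|^q\lesssim\int_{\Sigma_{2t}}1+|Dg|^q+|D\psi|^q\to0.
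\]
Test \eqref{VI} with $\sum\phi_jU^j$, whose gradient is $\sum\phi_jDU^j+\sum(U^j-v)\otimes D\phi_j$. On $\{\chi=1\}$ use \eqref{pt1} with $z=A_tD\bar v$, and note that $\|D\psi-A_tD\psi\|_q\to0$. On $\{\chi<1\}$ use \eqref{pt2} with $z=DU^j$. By \eqref{basic}, all error terms tend to zero with $t$, uniformly in $\e$. Letting $\e\to0$ we find
\begin{equation}\label{nogap}
I\le\sum_j\int_\Omega\phi_jF(y,A_tD\bar v)\dd y+o(1)\qquad(t\to0).
\end{equation}

Let $G=1_\Omega F(\cdot,Dv)+1_{\R^n\setminus\Omega}(1+|Dg|^q)$. We claim that $F(y,A_tD\bar v)\le C(1+A_tG)$, with $C$ depending on $v$. In the autonomous case this is Jensen's inequality. Otherwise we argue as in \cite{ELP}. The matrix $z=A_tD\bar v(y)$ satisfies $|z|\le Ct^{-n/p}$, so $t^\alpha|z|^q\le C|z|^p$. With $\hat y$ given by \eqref{H4} for $B_t(y)$, condition \eqref{H3} yields $F(y,z)\le C(1+F(\hat y,z))$. The claim follows from Jensen's inequality for $F(\hat y,\cdot)$ and \eqref{H4}.

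Since $A_tG\to G$ in $L^1(\Omega)$, Vitali's theorem shows that the right-hand side of \eqref{nogap} tends to $\F(v)$.
\end{proof}

\section{A priori estimates for the regularised functional}\label{sec:apriori}

In this section we drop the index $\e$ from $u_\e$, $\sigma_\e$, $E_\e$ and $f_\e$, and we put $m=2q/p$. Note that
\begin{equation}\label{Dubar}
\|D\bar u\|_{p,q}\lesssim1+\|f\|_{2,m}^{2/p}<\infty.
\end{equation}

\subsection{Lipschitz domains}
\begin{proposition}\label{prop:apriori}
Assume \eqref{H1}--\eqref{H3}, \eqref{D1}, \eqref{D2} and $(n-1)(1-\frac pq)<\alpha$. Then $[f]_\alpha<\infty$ and
\[
[f]_\alpha^2\lesssim1+\Lambda_1\int_\Omega|Du|^q\dd x.
\]
\end{proposition}

We first choose a cut-off function that varies only on slices where the stress is controlled.

\begin{lemma}\label{lem:cutoff}
For each cube of the cover there is a Lipschitz function $\phi$ with $1_{Q_r}\le\phi\le1_{Q_{2r}}$ and $|D\phi|\lesssim1$ such that, for all measurable $w$,
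\[
\int_\Omega|\sigma||D\phi||w|\dd y\lesssim\|w\|_{p,q}.
\]
\end{lemma}

\begin{proof}
By \eqref{basic} and Chebyshev's inequality, for each $i$ there are sets $J_i^\pm\subset\pm(r,2r)$ of measure at least $r/2$ such that $\|\sigma\|_{L^{q'}(\{y_i=s\})}\lesssim1$ for $s\in J_i^\pm$. Let $\zeta_i$ be the compactly supported function with $\zeta_i'=1_{J_i^-}/|J_i^-|-1_{J_i^+}/|J_i^+|$, and put $\phi=\prod_i\zeta_i(y_i)$. H\"older's inequality on each slice bounds the integral by $C\sum_i\int_{-2r}^{2r}\|w\|_{L^q(\{y_i=s\})}\dd s\lesssim\|w\|_{p,q}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
Fix a cube and $h\in\mathcal C$ with $0<|h|\le r$.

\emph{Step 1: the competitor.} Let $\rho=\psi^1-\psi^1_h+\operatorname{Lip}(\psi^2)|h|\one$. Since $\bar u\ge\psi$ on $\R^n$, we have $\bar u_h+\rho\ge\psi$. By \eqref{D1}, \eqref{D2} and Lemma \ref{lem:strip},
\begin{equation}\label{rho}
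\|\rho\|_{L^q(\Omega)}\lesssim|h|,\qquad\|D\rho\|_q\lesssim|h|^\alpha,\qquad\int_{\Sigma_{|h|}}|\rho|^q+|g_h-g|^q\lesssim|h|^{q+\alpha}.
\end{equation}
On $\Omega\cap Q_{3r}$ define
\[
\chi=\min\{1,3d/|h|\},\qquad U=(1-\chi)g+\chi(\bar u_h+\rho).
\]
Then $U\ge\psi$, and $U=g$ on $\p\Omega\cap Q_{3r}$. With $\phi$ from Lemma \ref{lem:cutoff} we get $u+\phi(U-u)\in K^*$, and \eqref{VI} gives
\begin{equation}\label{test}
0\le\int_\Omega\phi\,\sigma\cdot(DU-Du)\dd y+\int_\Omega|\sigma||D\phi||U-u|\dd y.
\end{equation}
By \eqref{cone}, $\bar u_h=g_h$ wherever $\chi<1$. Hence
\[
U-u=\bar u_h-\bar u+\chi\rho+(1-\chi)(g-g_h).
\]
Minkowski's inequality gives $\|\bar u_h-\bar u\|_{p,q}\le|h|\,\|D\bar u\|_{p,q}$. By Lemma \ref{lem:cutoff} and \eqref{rho}, the second integral in \eqref{test} is therefore at most $C|h|(1+\|D\bar u\|_{p,q})$.

\emph{Step 2: the first integral.} Split $\Omega\cap Q_{2r}$ into the set $P$ where $y+h\in\Omega$ and the remaining layer $L\subset\Sigma_{|h|}$.

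On $P$ we have $\chi=1$ and $DU=Du_h+D\rho$. By \eqref{pt1} with $z=Du_h$, and by \eqref{H3},
\[
\sigma\cdot(DU-Du)\le E_h-E-c|f_h-f|^2+|\sigma||D\rho|+\Lambda_1|h|^\alpha(1+|Du_h|^q).
\]
On $L$ we have $E_h=0$ and $f_h=0$, so \eqref{pt2} gives
\[
\sigma\cdot(DU-Du)\le E_h-E-c|f_h-f|^2+C(1+|DU|^q).
\]
There $U=g+\chi(g_h-g+\rho)$ and $|D\chi|\lesssim1/|h|$. Thus \eqref{D1} and \eqref{rho} imply $\int_L1+|DU|^q\lesssim|h|^\alpha$.

On $Q_{2r}\setminus\Omega$ the functions $E,E_h,f,f_h$ all vanish, by \eqref{cone}. Furthermore, by \eqref{basic},
\[
\int_{\R^n}\phi(E_h-E)=\int_{\R^n}(\phi_{-h}-\phi)E\lesssim|h|,\qquad\int_P|\sigma||D\rho|\lesssim|h|^\alpha.
\]
Inserting these bounds into \eqref{test} yields
\begin{equation}\label{coneest}
\int_{Q_r}|f_h-f|^2\dd y\lesssim|h|^\alpha M,\qquad M=1+\|D\bar u\|_{p,q}+\Lambda_1\int_\Omega|Du|^q\dd x.
\end{equation}

\emph{Step 3: conclusion.} Let $h\in\R^n$ be small and arbitrary. For a suitable fixed $C$, both $k=C|h|e_n$ and $h+k$ lie in $\mathcal C$, and
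\[
|f_h-f|\le|f_{h+k}-f|+|(f_k-f)_h|.
\]
So \eqref{coneest} holds on $Q_{r/2}$ for all small $h$. These cubes cover a neighbourhood of $\overline\Omega$, and larger $h$ are handled by \eqref{basic}. Hence $[f]_\alpha^2\lesssim M<\infty$.

The hypothesis on $q$ says precisely that $\kappa>0$ in Lemma \ref{lem:embed}(iii). Together with \eqref{Dubar}, that lemma gives $\|D\bar u\|_{p,q}\lesssim1+[f]_\alpha^{2/p}$. Since $p>1$, this term is absorbed by Young's inequality.
\end{proof}

\subsection{\boldmath$C^{1,\beta}$-domains}\label{sec:smooth}
We now keep the given $C^{1,\beta}$ map $g$, so that $g\ge\psi$ is known only on $\p\Omega$. Let $q_1=p\frac{2n-1}{2n-3}$.

\begin{proposition}\label{prop:morrey}
Let $\p\Omega$, $g$, $\psi$ be $C^{1,\beta}$, and let $F\equiv F(z)$ satisfy \eqref{H1} and \eqref{H2} with $q\le q_1$. Put
\[
\theta=\min\Big\{\beta,\frac1{q_1},\frac{\varsigma}{4n-2}\Big\},\qquad\nu=\frac{\beta\theta}{36}.
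\]
There is $s_0>0$, independent of $\e$, such that $\int_{B_s(x_0)}|f|^2\dd x\lesssim s^{1+\nu}$ for all $x_0\in\R^n$ and $s\le s_0$.
\end{proposition}

\begin{proof}
Proposition \ref{prop:apriori} applies with $\alpha=1$ and $\Lambda_1=0$. Hence $[f]_1+\|f\|_{2,m}+\|D\bar u\|_{p,q}\lesssim1$. In Lemma \ref{lem:embed}(iii) we have $\kappa\ge\frac1{4n-2}$.

\emph{Step 1: differences of the gradient.} Write $D\bar u=Z+1_{\R^n\setminus\Omega}Dg$ with $Z=1_\Omega Du$, so that $f=V(Z)$. Let $|h|\le1$. By \eqref{Vinv} and H\"older's inequality in the mixed norms,
\[
\|Z_h-Z\|_{p,q}\lesssim\|f_h-f\|_{2,m}^{\varsigma}\,(1+\|f\|_{2,m})^{\frac2p-\varsigma}\lesssim|h|^{\varsigma\kappa}.
\]
The corresponding difference of $1_{\R^n\setminus\Omega}Dg$ has $L^q$-norm at most $C(|h|^\beta+|h|^{1/q})$. Thus
\begin{equation}\label{graddiff}
\|D\bar u_h-D\bar u\|_{p,q}\lesssim|h|^\theta.
\end{equation}

We may assume that $x_0$ lies in one of the cubes $Q_{r/2}$, since otherwise $f=0$ on $B_{s_0}(x_0)$. For small $t>0$ define
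\[
\xi=e_1+\p_1\gamma(x_0')e_n,\qquad R=t^{\theta/6},\qquad\ell=t^{1-\theta/2},\qquad k=C_0R^\beta t\,e_n.
\]
Then $t\ll\ell\ll R$ and $Q_{2R}(x_0)\subset Q_r$. Since $\gamma\in C^{1,\beta}$, we can fix $C_0$ so large that
\begin{equation}\label{depth}
d(y)-2|k|\le d(y+h)\le d(y)-|k|/2
\end{equation}
for $h=k\pm t\xi$ and $y\in Q_{2R}(x_0)$. For $h=k$, \eqref{depth} holds at every $y$. Set
\[
\delta w=\tfrac12(w_{k+t\xi}+w_{k-t\xi})-w_k.
\]
We have $\delta\bar u=\frac t2\int_0^1(D\bar u_{k+\tau t\xi}-D\bar u_{k-\tau t\xi})\xi\dd\tau$, so \eqref{graddiff} gives
\begin{equation}\label{second}
\|\delta\bar u\|_{p,q}\lesssim t^{1+\theta},\qquad\|D\delta\bar u\|_{p,q}\lesssim t^\theta.
\end{equation}
Also $|\delta g|+|\delta\psi|\lesssim t^{1+\beta}\lesssim|k|$.

\emph{Step 2: a cut-off at scale $R$.} We construct a smooth $\eta$ with $1_{Q_R(x_0)}\le\eta\le1_{Q_{2R}(x_0)}$, $|D\eta|\lesssim1/\ell$ and
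\begin{equation}\label{eta}
\Big|\int_{\R^n}\eta\,\delta E\dd y\Big|+\int_\Omega|\sigma||D\eta||\delta\bar u|\dd y\lesssim Rt.
\end{equation}
Fix $i$. Let $b(s)$ and $b_1(s)$ be the $L^q$-norms of $\delta\bar u$ and $D\delta\bar u$ on $\{y_i=s\}$. Then $b$ is absolutely continuous and $|b'|\le b_1$. Each of the two intervals $x_{0,i}\pm(R,2R)$ contains at least $R/(2\ell)$ disjoint intervals of length $\ell$. By \eqref{basic} and \eqref{second}, each contains one such interval $J$ with
\[
\int_{\{y_i\in3J\}}\big(E+|\sigma|^{q'}\big)\dd y+t^{-\theta p}\int_J\big(t^{-p}b^p+b_1^p\big)\dd s\lesssim\frac\ell R.
\]
Here $3J$ is the concentric interval of length $3\ell$. In particular,
\[
\sup_Jb\le\frac1\ell\int_Jb+\int_Jb_1\lesssim R^{-1/p}\,\ell\,t^\theta.
\]
Let $\eta$ be a product of functions of one variable, each of which changes only within its two chosen intervals, with $|D\eta|\lesssim\ell^{-1}$ and $|D^2\eta|\lesssim\ell^{-2}$. H\"older's inequality on the slices gives
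\[
\int_\Omega|\sigma||D\eta||\delta\bar u|\lesssim R^{-\frac1{q'}-\frac1p}\,\ell\,t^\theta\le R^{-2}t^{1+\theta/2}=Rt.
\]
Since $|k|+t|\xi|\le\ell$ for small $t$, we also have
\[
\Big|\int\eta\,\delta E\Big|=\frac12\Big|\int E_k\,(\eta_{t\xi}+\eta_{-t\xi}-2\eta)\Big|\lesssim\frac{t^2}{\ell^2}\cdot\frac\ell R=R^{-1}t^{1+\theta/2}\le Rt.
\]
This proves \eqref{eta}.

\emph{Step 3: a tangential estimate.} On $\Omega\cap Q_{3r}$ put
\[
W=\bar u_k+\eta\,\delta\bar u,\qquad\chi=\min\{1,2d/|k|\},\qquad U=(1-\chi)g+\chi(W+C_1|k|\one).
\]
Thus $W$ is a pointwise convex combination of $\bar u_k$ and $\bar u_{k\pm t\xi}$, and only $\bar u_k$ occurs outside $Q_{2R}(x_0)$.

We check the constraint. Near $\p\Omega$ we have $g\ge\psi-C|d|\one$, because $g$ and $\psi$ are Lipschitz and $g\ge\psi$ on $\p\Omega$. With \eqref{depth} this gives
\[
W\ge\psi_k+\eta\,\delta\psi-C|k|\one\ge\psi-C|k|\one.
\]
It also gives $(1-\chi)(g-\psi)\ge-C\chi|k|\one$. So $U\ge\psi$ if $C_1$ is fixed large enough. Therefore \eqref{test} holds for this $U$, with $\phi$ from Lemma \ref{lem:cutoff}.

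On $\{\chi<1\}$, \eqref{depth} shows that $W=g_k+\eta\,\delta g$. There $|W-g|\lesssim|k|$ and $|DW|\lesssim1$, so $|DU|\lesssim1$. On $\{\chi=1\}$,
\[
DU=(1-\eta)D\bar u_k+\frac\eta2\big(D\bar u_{k+t\xi}+D\bar u_{k-t\xi}\big)+\delta\bar u\otimes D\eta.
\]
For each translation $h$ occurring here with non-zero weight,
\[
\sigma\cdot(D\bar u_h-Du)\le E_h-E-c|f_h-f|^2+C1_{\{d\le2|k|\}}.
\]
Indeed, this is \eqref{pt1} if $y+h\in\Omega$. Otherwise $d(y)\le2|k|$ and $D\bar u_h=Dg_h$ is bounded, and it follows from \eqref{pt2}. On $\{\chi<1\}$ we apply \eqref{pt2} directly to $DU$; all the relevant $E_h$ and $f_h$ vanish there. Altogether, almost everywhere in $\Omega\cap Q_{2r}$,
\begin{align*}
\sigma\cdot(DU-Du)\le{}&E_k-E+\eta\,\delta E-c\,\eta|f_{k+t\xi}-f|^2\\
&+C1_{\{d\le2|k|\}}+|\sigma||D\eta||\delta\bar u|.
\end{align*}
The terms in the first line of the right-hand side vanish on $Q_{2r}\setminus\Omega$, and $\phi=1$ on the support of $\eta$. As before, $\int\phi(E_k-E)\lesssim|k|$. Where $D\phi\ne0$ we have $\eta=0$, and hence $|U-u|\le|\bar u_k-\bar u|+C|k|$. By Lemma \ref{lem:cutoff}, the second integral in \eqref{test} is at most $C|k|$. Now \eqref{test} and \eqref{eta} give
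\[
\int_{Q_R(x_0)}|f_{k+t\xi}-f|^2\dd y\lesssim|k|+Rt\lesssim R^\beta t.
\]
Since $\|f_{k+t\xi}-f_{t\xi}\|_2^2\le[f]_1^2|k|$, we conclude that
\begin{equation}\label{tangential}
\int_{Q_R(x_0)}|f_{t\xi}-f|^2\dd y\lesssim t^{1+\vartheta},\qquad\vartheta=\beta\theta/6.
\end{equation}

\emph{Step 4: decay.} Let $s$ be small and $T=s^{1-\vartheta/3}$. For $t\in(T/2,T)$ we have $B_s(x_0)\subset Q_R(x_0)$. Averaging \eqref{tangential} over these $t$ gives
\[
\int_{B_s(x_0)}|f|^2\lesssim T^{1+\vartheta}+\frac1T\int_{T/2}^T\int_{B_s(x_0+t\xi)}|f|^2\dd y\dd t\lesssim T^{1+\vartheta}+\frac sT\int_{\mathcal T}|f|^2.
\]
Here $\mathcal T$ is the union of the balls $B_s(x_0+t\xi)$, so $|\mathcal T|\lesssim s^{n-1}T$. Lemma \ref{lem:embed}(i) implies $\int_{\mathcal T}|f|^2\lesssim|\mathcal T|^{1/n}$. Therefore
\[
\int_{B_s(x_0)}|f|^2\lesssim T^{1+\vartheta}+s\Big(\frac sT\Big)^{\frac{n-1}n}\lesssim s^{1+\vartheta/3}+s^{1+\vartheta/6}\lesssim s^{1+\nu}.\qedhere
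\]
\end{proof}

\section{Proofs of the regularity results}\label{sec:proofs}

From now on $u$ is again the relaxed minimiser. By Lemma \ref{lem:conv}, $f_\e\to f:=1_\Omega V(Du)$ in $L^2(\R^n)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
In case (ii), Proposition \ref{prop:apriori} with $\Lambda_1=0$ gives $[f_\e]_\alpha\lesssim1$.

In case (i) we have $(n-1)(1-\frac pq)\le\frac{(n-1)\alpha}{n+\alpha}<\alpha$, so Proposition \ref{prop:apriori} applies again. Put $m_0=\frac{2(n+\alpha)}n\ge\frac{2q}p$. For $H\ge1$,
\[
|Du_\e|^q\lesssim H^{m_0}+(|f_\e|-H)_+^{m_0},\qquad[(|f_\e|-H)_+]_\alpha\le[f_\e]_\alpha.
\]
Lemma \ref{lem:embed}(ii) then yields
\begin{equation}\label{absorb}
[f_\e]_\alpha^2\le CH^{m_0}+C\,\|(|f_\e|-H)_+\|_2^{2\alpha/n}\,[f_\e]_\alpha^2,
\end{equation}
with $C$ independent of $H$ and $\e$. Fix $H$ so large that $C\|(|f|-H)_+\|_2^{2\alpha/n}\le\frac14$. By the strong convergence of $f_\e$, the coefficient of $[f_\e]_\alpha^2$ on the right of \eqref{absorb} is at most $\frac12$ for small $\e$. Since $[f_\e]_\alpha$ is finite, we obtain $[f_\e]_\alpha^2\le2CH^{m_0}$.

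In both cases we may let $\e\to0$ to get $[f]_\alpha<\infty$. Lemma \ref{lem:embed}(i) gives $Du\in L^{\frac{np}{n-\alpha},\infty}(\Omega)$. For the last assertion, note that $\frac{n+\alpha}n<\frac n{n-\alpha}$, and that $q<\frac{np}{n-\alpha}$ implies the inequality in (ii).
\end{proof}

\begin{remark}
In case (i) the bound depends on $u$ through the level $H$, that is, through the tail of the distribution of $|Du|^p$. In case (ii) it depends only on the structural constants, the domain and the data.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Take $\nu$ from Proposition \ref{prop:morrey} and put $q_0=p(1+\frac1{n-1-\nu})$. Since $\nu<\frac12$, we have $q<q_0<q_1$. The estimates of Propositions \ref{prop:apriori} and \ref{prop:morrey} are uniform in $\e$, so they pass to $f$. Lemma \ref{lem:embed}(iv) gives $Du\in L^{q_0,\infty}(\Omega)\subset L^q(\Omega)$.
\end{proof}

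\begin{proof}[Proof of Proposition \ref{prop:pointwise}]
Lemmas \ref{lem:conv} and \ref{lem:nogap} give $\F(u)\le I\le\F(v)$ for all $v\in K$. Uniqueness follows from strict convexity.
\end{proof}

\section{Optimality of the exponents}\label{sec:examples}

The first example adapts De Giorgi's singular solution \cite{DG}. The point is that the $q$-growth term supplies the required anisotropy even though its coefficient vanishes at the origin.

\begin{proof}[Proof of Theorem \ref{thm:sharp}{\rm(i)}]
Since $q>\frac{(n+\alpha)p}n$, we can choose $a$ with
\[
\max\Big\{\frac nq,\frac\alpha{q-p}\Big\}\le a<\frac np.
\]
Let $b=a(p-1)$, $\hat x=x/|x|$ and $\one\in\R^n$. On $B_1$ define
\[
u(x)=|x|^{-a}\big(|x|\one+x,\ |x|\one-x\big)\in\R^{2n}.
\]
Then $u\ge0$, and $u$ equals the affine map $(\one+x,\one-x)$ on $\p B_1$. We have $Du=|x|^{-a}Z(\hat x)$, where
\[
Z=\begin{pmatrix}A+B\\A-B\end{pmatrix},\qquad A=(1-a)\one\otimes\hat x,\qquad B=\mathrm{Id}-a\,\hat x\otimes\hat x.
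\]
The norm $|Z|=z_0>0$ is constant. Since $ap<n\le aq$, the map $u$ lies in $W^{1,p}(B_1)$ but not in $W^{1,q}$ near the origin.

Put
\[
S=(n-1-b)\mathrm{Id}+b\,\hat x\otimes\hat x,\qquad T=\begin{pmatrix}S\\-S\end{pmatrix},\qquad\tau=|x|^{-b}T.
\]
Away from the origin,
\[
\operatorname{div}(|x|^{-b}\mathrm{Id})=-b|x|^{-b-1}\hat x,\qquad\operatorname{div}(|x|^{-b}\hat x\otimes\hat x)=(n-1-b)|x|^{-b-1}\hat x,
\]
so $\operatorname{div}\tau=0$ there. Moreover $S\hat x=(n-1)\hat x$, and for smooth $\varphi$ we have $s^{-b}\int_{\p B_s}\hat x\cdot\varphi=O(s^{n-b})\to0$. Hence $\operatorname{div}\tau=0$ in distributions on $B_1$. Also $\tau\in L^{p'}(B_1)$, because $bp'=ap<n$.

A direct computation gives $T\cdot Z=2S\cdot B=2(n-1)(n-ap)>0$. Choose $\lambda>0$ so small that $l=T\cdot Z-\lambda pz_0^p>0$. Set $L(\hat x)=T-\lambda pz_0^{p-2}Z$, so that $L\cdot Z=l$, and define
\[
F(x,z)=\lambda|z|^p+\frac{l^{1-q}}q\,|x|^{a(q-p)}\,|L(\hat x)\cdot z|^q.
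\]
Conditions \eqref{H1} and \eqref{H2} are clear. Condition \eqref{H3} holds because $L$ is smooth on the sphere and $a(q-p)\ge\alpha$. We have $\F(u)<\infty$ and
\[
\p_zF(x,Du)=|x|^{-b}\big(\lambda pz_0^{p-2}Z+L\big)=\tau.
\]
By convexity, $\F(v)\ge\F(u)+\int\tau\cdot D(v-u)=\F(u)$ for every $v\in u+W^{1,p}_0(B_1)$. Thus $u$ is the pointwise minimiser.

Finally, the Lipschitz maps $u^s=\max\{|x|,s\}^{-a}(|x|\one+x,|x|\one-x)$ belong to $K^*$ and equal $u$ outside $B_s$. Their energy in $B_s$ is $O(s^{n-ap})$. So they form a minimising sequence converging to $u$ as $s\to0$, and $u$ is the relaxed minimiser by Lemma \ref{lem:conv}.
\end{proof}

In the second example, the integrand makes the divergence of one part of the solution follow the power $q/p$ of the gradient of the other part.

\begin{proof}[Proof of Theorem \ref{thm:sharp}{\rm(ii)}]
Let $\Omega=(-1,1)^{n-1}\times(0,2)$. Write $z\in\R^{(n+1)\times n}$ as $(z^0,z')$, with $z^0\in\R^n$ and $z'\in\R^{n\times n}$. The integrand
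\[
F(z)=|z|^p+\big(|z^0|^{q/p}-\operatorname{tr}z'\big)_+^p
\]
is $C^1$ and satisfies \eqref{H1} and \eqref{H2}. Put $\bar q=q^2/p$ and $a=n/\bar q$. Let
\[
g=(g_0,0),\qquad g_0(x)=\zeta(x)\,x_1|x|^{-a},
\]
where $\zeta\in C_c^\infty(B_{1/2})$ equals $1$ near the origin. Then $|Dg|^q\lesssim|x|^{-np/q}$. By assumption $np/q\le n-\alpha$, with strict inequality if $\alpha=1$. Integrating over $\{|x_n|<t\}\cap B_{1/2}$ gives \eqref{D1}.

Suppose that the relaxed minimiser $u=(w,v)$, with $w$ scalar, belongs to $W^{1,q}(\Omega)$. By Lemma \ref{lem:conv} it minimises $\F$ over $K^*$. Varying $v$ gives
\[
\int_\Omega\pi\operatorname{div}\varphi\dd x=\int_\Omega|Du|^{p-2}Dv\cdot D\varphi\dd x,\qquad\pi=\big(|Dw|^{q/p}-\operatorname{div}v\big)_+^{p-1},
\]
for all $\varphi\in C_c^\infty(\Omega,\R^n)$. Let $s=\frac q{p-1}>1$, so that $|Du|^{p-1}\in L^s$. By Bogovski\u\i's theorem \cite[Section III.3]{Galdi}, every $\omega\in C_c^\infty(\Omega)$ with mean zero equals $\operatorname{div}\varphi$ for some $\varphi\in C_c^\infty(\Omega,\R^n)$ with $\|D\varphi\|_{s'}\le C\|\omega\|_{s'}$. Thus $|\int\pi\omega|\le C\|\omega\|_{s'}$ for all such $\omega$, and so $\pi\in L^s(\Omega)$. It follows that
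\[
|Dw|^{q/p}\le\pi^{\frac1{p-1}}+|\operatorname{div}v|\in L^q(\Omega).
\]
Hence $w\in W^{1,\bar q}(\Omega)$, and its trace $g_0$ lies in $W^{1-1/\bar q,\bar q}(\p\Omega)$.

Near the origin this trace is $x_1|x'|^{-a}$, which is non-constant and homogeneous of degree $1-n/\bar q$. The Gagliardo integral
\[
\iint\frac{|g_0(x')-g_0(y')|^{\bar q}}{|x'-y'|^{n-2+\bar q}}\dd x'\dd y'
\]
therefore has the same positive value over $\mathcal A\times\mathcal A$ for every small dyadic annulus $\mathcal A\subset\R^{n-1}$. So it diverges, which is a contradiction.
\end{proof}

\begin{remark}
Theorem \ref{thm:smooth} fails on Lipschitz domains, even for smooth data. Take $n=p=2$ and $F(z)=|z|^2$. On a circular sector of opening $\omega\in(\pi,2\pi)$, the harmonic function $\operatorname{Im}(x_1+ix_2)^{\pi/\omega}$ has the boundary values of a smooth function. It belongs to $W^{1,q}$ only if $q<2/(1-\pi/\omega)$, and this bound tends to $4=\frac{np}{n-1}$ as $\omega\to2\pi$.
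\end{remark}

\end{document}
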